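\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dg}{\mathfrak{d}}
\newcommand{\hW}{\widehat{W}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title{\bf\Large Positive solutions of critical equations with a drift via topological degree: the Bahri--Brezis problem for non-selfadjoint operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider the equation $-\Delta u+X\cdot\nabla u+hu=u^{(n+2)/(n-2)}$ on a closed manifold of dimension $n\ge3$. If the vector field $X$ has no zeros, a positive solution exists exactly when the principal eigenvalue of the linear part is positive. For $n\ge4$ the same is true for every $X$, under an inequality imposed only at its zeros. In dimensions four and five we compute the Leray--Schauder degree for generic $X$ and $h$. The proofs rest on a priori estimates which require neither a variational structure nor a bound on the energy.
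\end{abstract}

\section{Introduction}\label{s1}

Let $(M,g)$ be a smooth closed connected Riemannian manifold of dimension $n\ge3$. Given a smooth vector field $X$ and a smooth function $h$ on $M$, set
\[
Lu=L_hu:=-\Delta u+X\cdot\nabla u+hu,\qquad \Delta=\dv\nabla .
\]
Up to sign, every real second order elliptic operator with smooth coefficients can be written in this way, for a unique triple $(g,X,h)$. Our subject is the critical problem
\[
Lu=u^{p},\quad u>0\quad\text{on } M,\qquad p:=\frac{n+2}{n-2}.
\leqno{(\mathscr P)}
\]
Solutions are understood in the classical sense, so that they are smooth.

The operator $L$ has a principal eigenvalue $\lambda_1=\lambda_1(L)$, and its adjoint has a corresponding eigenfunction $\varphi^*>0$. Multiplying the equation by $\varphi^*$, we get $\lambda_1\int u\varphi^*=\int u^p\varphi^*$. Hence $\lambda_1>0$ is necessary for the solvability of $(\mathscr P)$. For $X\equiv0$, Bahri and Brezis conjectured that it is also sufficient. They proved this for $n\le5$, and under topological assumptions in higher dimensions \cite{BB}. The remaining cases are treated in a recent preprint by Chen and Ma \cite{CM}.

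\begin{theorem}[\cite{BB,CM}]\label{t11}
If $X\equiv0$, then $(\mathscr P)$ is solvable if and only if $\lambda_1>0$.
\end{theorem}

The proofs study the topology of the sublevels of an energy functional. No such functional is available when $X$ is not a gradient. Moreover, the statement itself can be destroyed by an arbitrarily small drift (see Proposition~\ref{p51}). One is thus led to ask for which non-selfadjoint operators the condition $\lambda_1>0$ remains sufficient. We know of no earlier result on this question for general non-gradient drifts. Our first answer is the following.

\begin{theorem}\label{t12}
Let $n\ge3$ and suppose that $X$ never vanishes. Then, for every $h$, problem $(\mathscr P)$ is solvable if and only if $\lambda_1>0$.
\end{theorem}

Nothing is assumed on the metric or on the size of $X$ and $h$. Vector fields without zeros exist precisely when $\chi(M)=0$, in particular on every manifold of odd dimension. To deal with arbitrary $M$ and $X$, we denote by $S_g$ the scalar curvature and define
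\[
Z:=\{z\in M\colon X(z)=0\},\qquad
\Phi_h:=h-\frac{n-2}{4(n-1)}\bigl(S_g+3\dv X\bigr).
\]

\begin{theorem}\label{t13}
Let $n\ge4$ and suppose that $\Phi_h<0$ on $Z$. Then $(\mathscr P)$ is solvable if and only if $\lambda_1>0$.
\end{theorem}

In both theorems, when $\lambda_1>0$, the solutions form a compact set whose total degree $\dg(X,h)$, defined in Section~\ref{s2}, equals $-1$. In dimensions four and five we can also allow zeros at which $\Phi_h$ is positive.

\begin{theorem}\label{t14}
Let $n\in\{4,5\}$ and $\lambda_1>0$. Suppose that $\det\nabla X(z)\ne0$ and $\Phi_h(z)\neq0$ for every $z\in Z$. Then the set of solutions of $(\mathscr P)$ is compact in $C^2(M)$ and
\begin{equation}\label{deg}
\dg(X,h)=-\prod_{z\in Z,\ \Phi_h(z)>0}\bigl(1-\iota(z)\bigr),\qquad \iota(z):=\sgn\det(-\nabla X(z)).
\end{equation}
In particular, a solution exists if $\iota(z)=-1$ at every zero where $\Phi_h(z)>0$.
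\end{theorem}

The two nondegeneracy conditions hold for an open and dense set of pairs $(X,h)$. When the product vanishes there may be no solution. Formula \eqref{deg} also shows that $\Phi_h$ gives the exact threshold for a priori bounds (see Remark~\ref{r51}).

These results should be compared with the compactness theory for variational equations. If $X\equiv0$, then $Z=M$ and the hypothesis of Theorem~\ref{t13} is the one under which Druet and Hebey obtained compactness (see \cite{Dr,DH2}). A gradient drift is equivalent to a positive weight $K$ in front of $u^p$, and the zeros of $X$ are then the critical points of $K$. In that case the inequality $\Phi_h<0$ appears in Aubin's existence criterion at a maximum point of $K$ (see \cite{Au}). Degree formulas on the sphere are found in \cite{CL2,Li1,Li2}, and for the flat metric blow-up points were located at critical points of $K$ by moving planes and spheres in \cite{CL1,Zh}. Critical equations with first order terms have been studied for a radial singular drift in \cite{BeBe} and in connection with the Einstein constraints in \cite{Va}.

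\medskip

We obtain solutions by comparing the degree on small and on large balls, as in \cite{DLN}. The main work lies in the a priori bound. Our blow-up analysis belongs to the line initiated by Schoen and Li (see \cite{Li1}). We borrow the selection of concentration points from \cite{DH1} and the definition of the radius of influence of a bubble from \cite{DP}. The difficulty caused by the drift is that it perturbs a bubble of width $\mu$ at order $\mu$, while $h$ and the curvature act at order $\mu^2$. We handle it by feeding the translation and dilation Pohozaev identities into each other. For $n\geq4$ this shows that $X=O(\mu)$ at the centres of suitably chosen bubbles. To prove \eqref{deg}, we lower the potential near the zeros by an amount which depends on the concentration of the solution, and we count the solutions created in this way. Theorem~\ref{t11} is not used.

\medskip

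Section~\ref{s2} reduces existence to an a priori bound. Section~\ref{s3} locates the blow-up points and contains the proofs of Theorems~\ref{t12} and~\ref{t13}. Theorem~\ref{t14} is proved in Section~\ref{s4}. Section~\ref{s5} discusses sharpness, weights and supercritical exponents, and Section~\ref{s6} lists the cases left open. Three lemmas about a single bubble are proved in the Appendix.

\medskip

We shall use the notation
\[
m:=\frac{n-2}{2},\quad c_n:=\frac{n-2}{4(n-1)},\quad A:=(n(n-2))^{m/2},\quad U(y):=\frac{A}{(1+|y|^2)^m}.
\]
By \cite{CGS}, the positive solutions of $-\Delta v=v^p$ in $\R^n$ are exactly the functions $\mu^{-m}U((y-y_0)/\mu)$. Each of them has one critical point, which is a strict maximum. We write $d$ for the distance on $M$, $B(x,r)$ for geodesic balls, $u_+:=\max\{u,0\}$ and
\[
W_{\xi,\mu}(x):=A\mu^m\bigl(\mu^2+d(\xi,x)^2\bigr)^{-m}.
\]
Subsequences are extracted without change of notation.

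\section{Abstract setting}\label{s2}

\subsection{The linear operator}

We recall some standard consequences of the Krein--Rutman theorem and of the maximum principle. One has $\lambda_1(L)>0$ if and only if $L\omega>0$ for some positive function $\omega$. In particular, this property is preserved when $h$ increases. If it holds, $L$ is an isomorphism $H^1\to H^{-1}$ and $W^{2,q}\to L^q$ for $1<q<\infty$. Moreover, $L^{-1}$ has a positive kernel bounded by $Cd(x,y)^{2-n}$.

\subsection{An existence criterion}

Suppose that $\lambda_1>0$ and let $\mathcal B_R$ be the open ball of radius $R$ about $0$ in $C^1(M)$. The operator
\[
T\colon C^1(M)\to C^1(M),\qquad T(u):=L^{-1}(u_+^p),
\]
is completely continuous, and its nonzero fixed points are the solutions of $(\mathscr P)$. Since $\|T(u)\|\le C\|u\|^p$, for small $r>0$ the only solution of $u=\vartheta T(u)$ with $\|u\|\le r$ and $\vartheta\in[0,1]$ is $u=0$. Therefore $\deg(Id-T,\mathcal B_r,0)=1$.

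If the solutions of $(\mathscr P)$ are uniformly bounded, elliptic estimates show that they form a compact subset of $C^2(M)$. We then define, for $R$ large,
\[
\dg(X,h):=\deg(Id-T,\mathcal B_R\setminus\overline{\mathcal B_r},0)=\deg(Id-T,\mathcal B_R,0)-1 .
\]

\begin{theorem}\label{t21}
Let $\lambda_1>0$ and assume that
\begin{itemize}
\item[$(H)$] the positive solutions of $Lu=tu+u^p$, for $t\in[0,\lambda_1]$, are uniformly bounded.
\end{itemize}
Then $\dg(X,h)=-1$, and $(\mathscr P)$ has a solution.
\end{theorem}

\begin{proof}
For $t,\alpha\ge0$ let $T_{t,\alpha}(u):=L^{-1}(u_+^p+tu_++\alpha)$. A nonzero fixed point is positive and satisfies
\[
(\lambda_1-t)\int u\varphi^*=\int(u^p+\alpha)\varphi^*,
\]
so that $t<\lambda_1$. First keep $\alpha=0$ and move $t$ from $0$ to $\lambda_1$. By $(H)$, the fixed points stay bounded in $C^1(M)$. Then keep $t=\lambda_1$ and move $\alpha$ from $0$ to $1$. No nonzero fixed point occurs, and $T_{\lambda_1,1}$ has no fixed point at all. Hence $\deg(Id-T,\mathcal B_R,0)=0$ for large $R$.
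\end{proof}

\section{A priori bounds and positive solutions}\label{s3}

In this section $\Omega\subseteq M$ is open, $(h_k)$ is a sequence of smooth functions with $\sup_k\|h_k\|_\infty<\infty$, and $u_k$ is a positive solution of
\begin{equation}\label{eqk}
L_{h_k}u_k=u_k^p\quad\text{in }\Omega .
\end{equation}
A point $z\in\Omega$ is a \emph{blow-up point} if $u_k(z_k)\to\infty$ for some $z_k\to z$.

\begin{theorem}\label{t31}
Every blow-up point $z$ satisfies $X(z)=0$. If moreover $n\ge4$ and $h_k\to h$ uniformly, then $\Phi_h(z)\ge0$.
\end{theorem}

We call $(x_k,\mu_k)$ a \emph{bubble at} $z\in\Omega$ if $x_k\to z$, $\mu_k\to0^+$ and
\[
\mu_k^m\,u_k(\exp_{x_k}(\mu_ky))\to U(y)\quad\text{in } C^1_{\rm loc}(\R^n).
\]
We then write $W_k:=W_{x_k,\mu_k}$. We fix $\delta>0$, small in terms of $g$, $X$ and $\sup_k\|h_k\|_\infty$, with $\overline{B(z,5\delta)}\subseteq\Omega$. The next three lemmas are proved in the Appendix.

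\begin{lemma}\label{l31}
Let $(x_k,\mu_k)$ be a bubble at $z$ and let $0<\eta<1$. For large $k$:
\begin{itemize}
\item[$(i)$] $u_k\ge\frac12\min_{\partial B(x_k,s)}u_k$ in $B(x_k,s)$, for every $s\le\delta$;
\item[$(ii)$] $u_k\ge(1-\eta)\bigl(1-\sqrt{d(x_k,\cdot)/\delta}\,\bigr)W_k$ in $B(x_k,\delta)$.
\end{itemize}
\end{lemma}

Radii $r_k\le\delta$ are \emph{admissible} for a bubble if $\mu_k=o(r_k)$ and $u_k\le CW_k$ in $B(x_k,3r_k)$. For such radii we set
\[
\beta_k:=\Bigl(\frac{\mu_k}{r_k}\Bigr)^{n-2},\qquad
N_k:=\int_{B(x_k,r_k)}W_k^2,\qquad
\ell_k:=\int_{B(x_k,r_k)}\frac{W_k^2}{\mu_k+d(x_k,\cdot)} .
\]
Up to factors bounded above and below, these integrals have the following sizes:
\begin{equation}\label{sizes}
\begin{array}{c|ccc}
 & n=3 & n=4 & n\ge5\\ \hline
N_k & \mu_kr_k & \mu_k^2\log(r_k/\mu_k) & \mu_k^2\\
\ell_k & \mu_k\log(r_k/\mu_k) & \mu_k & \mu_k
\end{array}
\end{equation}

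\begin{lemma}\label{l32}
Let $r_k$ be admissible for a bubble $(x_k,\mu_k)$ at $z$.
\begin{itemize}
\item[$(i)$] $|X(x_k)|\le C(\beta_k/r_k+\ell_k)$.
\item[$(ii)$] If $r_k\to0$, then along a subsequence
\[
\mu_k^{-m}r_k^{n-2}u_k(\exp_{x_k}(r_ky))\to A|y|^{2-n}+\Gamma(y)\quad\text{in } C^1_{\rm loc}(\{0<|y|<3\}),
\]
where $\Gamma\ge0$ is harmonic in $\{|y|<3\}$.
\item[$(iii)$] If $r_k\to0$ and $\Gamma\not\equiv0$, then $n\ge4$, $\beta_k\le CN_k$ and $|X(x_k)|\le C\mu_k$. If also $h_k\to h$ uniformly, then $\Phi_h(z)\ge0$.
\item[$(iv)$] If $\inf_k r_k>0$, then $|X(x_k)|\le C\ell_k\to0$. If also $n\ge4$ and $h_k\to h$ uniformly, then $\Phi_h(z)=0$.
\end{itemize}
\end{lemma}

We say that the bubble is \emph{interacting} in case $(iii)$ and \emph{solitary} in case $(iv)$.

\begin{lemma}\label{l33}
Let $x_k\to z$ be critical points of $u_k$ and let $0<\rho_k\le\delta$. Suppose that
\[
d(x_k,\cdot)^mu_k\le C\ \text{ in } B(x_k,4\rho_k),\qquad \rho_k^m\sup_{B(x_k,\rho_k)}u_k\to\infty .
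\]
Then $(x_k,\mu_k)$ is a bubble for suitable $\mu_k=o(\rho_k)$, and the radii
\[
r_k:=\sup\{r\le\rho_k\colon u_k\le2W_k\text{ in }B(x_k,r)\}
\]
are admissible. If $r_k<\rho_k$ and $r_k\to0$, the bubble is interacting.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t31}]
By Lemma~\ref{l32}, it is enough to find an interacting or a solitary bubble at $z$.

\smallskip\noindent
\textit{Selection of the concentration points.}
Let $\Omega_0:=B(z,5\delta)$. We construct a finite set $P_k\subseteq\Omega_0$, starting from the empty set. At each stage let $D_k$ be the distance from $P_k\cup\partial\Omega_0$. Among the critical points of $u_k$ in $\Omega_0$ with $D_k^mu_k\ge1$, if there are any, we choose one where $u_k$ is largest and add it to $P_k$. The chosen values of $u_k$ do not increase, so
\begin{equation}\label{sep}
d(x,x')^m\,u_k(x)\ge1\quad\text{for all distinct } x,x'\in P_k .
\end{equation}
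Thus the process stops, and then $D_k^mu_k<1$ at every critical point. We claim that
\begin{equation}\label{typeI}
D_k^m\,u_k\le C\quad\text{in }\Omega_0 .
\end{equation}
Otherwise the maximum of $D_k^mu_k$, attained at some $y_k$, tends to infinity. Then $\nu_k:=u_k(y_k)^{-1/m}=o(D_k(y_k))$, and $u_k\le2^mu_k(y_k)$ in $B(y_k,D_k(y_k)/2)$. Rescaled by $\nu_k$ about $y_k$, the functions $u_k$ converge to a positive entire solution. This has a strict maximum, so $u_k$ has critical points at distance $O(\nu_k)$ from $y_k$ where $D_k^mu_k\to\infty$. This contradiction proves \eqref{typeI}.

By \eqref{typeI}, there are $x_k\in P_k$ with $x_k\to z$. For $x\in P_k$ let $\varrho_k(x)$ be its distance from $(P_k\setminus\{x\})\cup\partial\Omega_0$. Note that $D_k=d(x,\cdot)$ in $B(x,\varrho_k(x)/2)$.

\smallskip\noindent
\textit{Case 1: $\varrho_k(x_k)\ge c>0$.}
Lemma~\ref{l33} applies with $\rho_k=c/8$. The resulting bubble is solitary if $\inf_k r_k>0$, and interacting if $r_k\to0$.

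\smallskip\noindent
\textit{Case 2: $\varrho_k(x_k)\to0$.}
Fix $R_k:=\varrho_k(x_k)^{-1/2}$. If some $x\in P_k$ satisfies $d(x,x_k)\le R_k\varrho_k(x_k)$ and $\varrho_k(x)<\varrho_k(x_k)/2$, we replace $x_k$ by $x$ and repeat, keeping the same $R_k$. This ends after finitely many steps, and the total displacement is at most $2/R_k$. For the final point we set
\[
d_k:=\varrho_k(x_k)\to0,\qquad v_k(y):=d_k^m\,u_k(\exp_{x_k}(d_ky)).
\]
The rescaled sets $P_k$ converge locally to a discrete set $P\subseteq\R^n$, which contains $0$ and a unit vector. Each $q\in P$ is the limit of the rescalings $q_k$ of points $x_k^q\in P_k$ with $\varrho_k(x_k^q)\ge d_k/2$. We have $\nabla v_k(q_k)=0$ and, by \eqref{sep}, $\liminf v_k(q_k)>0$.

By \eqref{typeI}, the $v_k$ are locally bounded in the connected set $\R^n\setminus P$, and they satisfy uniform Harnack inequalities on its compact subsets. If they are unbounded near $q\in P$, then Lemma~\ref{l33} applies to $x_k^q$ with $\rho_k=d_k/16$. If they are bounded near $q$, Harnack's inequality bounds them from below there. Consequently:
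\begin{itemize}
\item[$(*)$] if $v_k\to0$ in $\R^n\setminus P$, then every $x_k^q$ is the centre of a bubble at $z$.
\end{itemize}

The $v_k$ cannot be locally bounded in $\R^n$, since their limit would be a positive entire solution with two critical points. So we obtain a bubble at some $x_k^q$. If $r_k<\rho_k$, it is interacting and we are done. If $r_k=\rho_k$, then $v_k\to0$ on a sphere about $q$, hence in $\R^n\setminus P$.

In the latter case, $(*)$ gives two bubbles $(x_k^q,\mu_k)$ and $(x_k^{q'},\mu_k')$ with $q\ne q'$, which we label so that $\mu_k\le\mu_k'$. We claim that the first one is interacting. Again we may suppose that its radius is $r_k=\rho_k$. By Harnack's inequality, $(d_k/\mu_k)^mv_k$ converges in $\R^n\setminus P$ to a harmonic function $v$. If $\Gamma\equiv0$, then $v=A|y-q|^{2-n}$ near $q$, and everywhere by analyticity. But Lemma~\ref{l31}$(ii)$, applied to the second bubble, gives $v\ge A|y-q'|^{2-n}$. This is impossible near $q'$, and the proof is complete.
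\end{proof}

\begin{proof}[Proof of Theorems~\ref{t12} and~\ref{t13}]
The necessity of $\lambda_1>0$ was shown in the Introduction. For the sufficiency we verify $(H)$. If it fails, there are $t_k\to t\ge0$ and solutions of \eqref{eqk} on $M$, with $h_k=h-t_k$, which have a blow-up point $z$. By Theorem~\ref{t31}, $z\in Z$ and, if $n\ge4$, also $\Phi_h(z)\ge t\ge0$. This contradicts the hypotheses, so Theorem~\ref{t21} applies.
\end{proof}

\section{The degree for drifts with nondegenerate zeros}\label{s4}

Here $n\in\{4,5\}$ and $\det\nabla X\ne0$ on $Z$, so that $Z$ is finite. Let $\chi$ be a cut-off function, equal to $1$ near $0$ and with small support. For $\xi$ near $z\in Z$, with normal coordinates $\xi_1,\dots,\xi_n$ at $z$, we put
\[
\hW=\hW_{\xi,\mu}:=\chi(d(\xi,\cdot))W_{\xi,\mu},\qquad
E_{-1}:=\hW,\quad E_0:=\mu\,\partial_\mu\hW,\quad E_j:=\mu\,\partial_{\xi_j}\hW .
\]
The supports corresponding to different zeros are disjoint. In normal coordinates $x$ at $\xi$ we have $E_j=-\mu\,\partial_{e_j}\hW$ for $j\ge1$, where $e_j=\partial/\partial\xi_j\in T_\xi M$.

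Let $d(\xi,z)\le C\sqrt\mu$, and let $\mathcal L$ be one of the operators $1-\Delta$, $L_{\tilde h}$, $L_{\tilde h}^*$, with $\tilde h$ in a bounded subset of $L^\infty$. Since $g_{ij}=\delta_{ij}+O(|x|^2)$ and $|X|\le C(\sqrt\mu+|x|)$, the functions $\mathcal L\hW-\hW^p$ and $\mathcal LE_j-p\hW^{p-1}E_j$, for $j\ge0$, are bounded by
\[
C\Bigl(1+\frac{\sqrt\mu}{\mu+|x|}\Bigr)W_{\xi,\mu}.
\]
For $n=4,5$, the $L^{2n/(n+2)}$-norm of this function is $O(\mu^m)$. Hence
\begin{equation}\label{res}
\|\mathcal L\hW-\hW^p\|_{H^{-1}}+\sum_{j=0}^n\|\mathcal LE_j-p\hW^{p-1}E_j\|_{H^{-1}}\le C\mu^m .
\end{equation}

\subsection{Description of the unbounded sequences}

\begin{proposition}\label{p41}
Let $h_k\to h$ uniformly, with $h$ smooth and $\lambda_1(L_h)>0$. Let $u_k>0$ solve \eqref{eqk} on $M$, with $\max u_k\to\infty$. Along a subsequence, there are a nonempty set $I\subseteq Z$ and a bubble $(x_{z,k},\mu_{z,k})$ at each $z\in I$ such that
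\[
d(x_{z,k},z)\le C\mu_{z,k},\qquad
u_k-\sum_{z\in I}\hW_{x_{z,k},\mu_{z,k}}\to0\quad\text{in }H^1 .
\]
Moreover, $\Phi_h\ge0$ on $I$, and $\Phi_h(z)=0$ whenever $\mu_{z,k}\ge c\max_{z'\in I}\mu_{z',k}$ for some $c>0$.
\end{proposition}

\begin{proof}
By Theorem~\ref{t31}, we may suppose that $u_k$ is locally bounded outside a nonempty set $I\subseteq Z$ of blow-up points, on which $\Phi_h\ge0$. Fix $z\in I$ and return to the proof of that theorem.

For an interacting bubble, on $\partial B(x_k,r_k)$ we have $u_k\le C\mu_k^{-m}\beta_k\le C\omega_k$, where $\omega_k:=\mu_k^{-m}N_k$. Lemma~\ref{l31}$(i)$ then gives
\begin{equation}\label{small}
\min_{\partial B(x_k,s)}u_k\le C\omega_k\quad\text{for } r_k\le s\le\delta .
\end{equation}
By \eqref{sizes}, $\omega_k$ is of order $\mu_k\log(r_k/\mu_k)$ if $n=4$, and of order $\mu_k^{1/2}$ if $n=5$.

\smallskip\noindent
\textit{Case 2 does not occur.}
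In that case we found an interacting bubble $(x_k^q,\mu_k)$ with $r_k\le d_k/16$. It satisfies $|X(x_k^q)|=o(d_k)$ and $\omega_k=o(d_k^{2-m})$. By \eqref{small} and Harnack's inequality, $v_k\le Cd_k^m\omega_k\to0$ on compact subsets of $\R^n\setminus P$. By $(*)$ there is a second bubble $(x_k^{q'},\mu_k')$, with radii $r_k'$ given by Lemma~\ref{l33}.

If $r_k'<d_k/16$, this bubble is interacting and $|X(x_k^{q'})|=o(d_k)$. If $r_k'=d_k/16$, Lemma~\ref{l31}$(ii)$ gives $(\mu_k')^md_k^{2-n}\le C\omega_k$, and Lemma~\ref{l32}$(i)$ yields
\[
|X(x_k^{q'})|\le C\bigl((\mu_k')^m\omega_k/d_k+\mu_k'\bigr)=o(d_k).
\]
Since $z$ is a nondegenerate zero, both centres are at distance $o(d_k)$ from $z$. This is absurd, because their mutual distance is at least $d_k/2$.

\smallskip\noindent
\textit{A global bound.}
We are therefore in Case 1, and Lemma~\ref{l32} gives $d(x_k,z)\le C|X(x_k)|\le C\mu_k$. If the bubble is interacting, \eqref{small} and Harnack's inequality on annuli show that $u_k\le C\omega_k\to0$ for $r_k\le d(x_k,\cdot)\le\rho_k$. For either type of bubble, we get $u_k\le CW_k+o(1)$ in a fixed ball about $z$.

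Write $W_{z,k}$ for the function $W_k$ obtained at $z$. Harnack's inequality in $M\setminus I$ gives $u_k\le C\sum_zW_{z,k}+o(1)$ uniformly on $M$. It follows that $u_k^p\le C\sum_zW_{z,k}^p+o(1)u_k$. Hence, for large $k$,
\[
\bigl(L_h-\tfrac12\lambda_1(L_h)\bigr)u_k\le C\sum_{z\in I}W_{z,k}^p .
\]
Using the bound on the Green function and $\int d(x,\cdot)^{2-n}W_{z,k}^p\le CW_{z,k}(x)$, we conclude that
\begin{equation}\label{global}
u_k\le C\sum_{z\in I}W_{z,k}\quad\text{on } M.
\end{equation}

By \eqref{global} and the definition of a bubble, $u_k-\sum_z\hW_{x_{z,k},\mu_{z,k}}\to0$ in $L^{p+1}$. By \eqref{res}, its image under $L_h$ tends to $0$ in $H^{-1}$, which gives the convergence in $H^1$. Finally, if $\mu_{z,k}$ is comparable with the largest scale, \eqref{global} shows that a small constant radius is admissible at $z$. Then $\Phi_h(z)=0$ by Lemma~\ref{l32}$(iv)$.
\end{proof}

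\subsection{Computation of the degree}

\begin{proof}[Proof of Theorem~\ref{t14}]
Since $\Phi_h\neq0$ on $Z$, compactness follows from the last assertion of Proposition~\ref{p41}. We fix $R_0$ such that all fixed points of $T$ lie in $\mathcal B_{R_0}$.

Let $Z^+:=\{z\in Z\colon\Phi_h(z)>0\}$. By Section~\ref{s3}, we may suppose that $Z^+\ne\emptyset$. Fix $\Lambda>\max_{Z^+}\Phi_h$. For $z\in Z^+$ choose smooth functions $0\le\theta_z\le1$, equal to $1$ near $z$, whose supports are disjoint and contain no other zero. We take the supports so small that $\|L^{-1}(\Lambda\sum\theta_z)\|_\infty<1$. A Neumann series then gives a positive solution of $(L-\Lambda\sum\theta_z)\omega=1$. Thus the operators
\[
L^s:=L-\sum_{z\in Z^+}s_z\theta_z,\qquad s\in[0,\Lambda]^{Z^+},
\]
all have positive principal eigenvalue. Let $\kappa:=2\Lambda/\int_{\R^n}U^{p+1}$ and, for $\varepsilon>0$, define
\[
s_z^\varepsilon(u):=\min\Bigl\{\Lambda,\ \kappa\int\theta_z\,(u-\varepsilon^{-m})_+^{p+1}\Bigr\},\qquad
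T^\varepsilon(u):=\bigl(L^{s^\varepsilon(u)}\bigr)^{-1}(u_+^p).
\]
The operator $T^\varepsilon$ is completely continuous, and $T^\varepsilon(u)=T(u)$ whenever $u\le\varepsilon^{-m}$. We also set
\[
\gamma(t):=\kappa\int_{\R^n}(U-t^m)_+^{p+1},\qquad t\in[0,\infty].
\]
This function decreases from $2\Lambda$ to $0$. It is of class $C^1$ for $t>0$, with $\gamma'<0$ where $\gamma>0$. Hence for each $z\in Z^+$ there is exactly one $t_z^*>0$ with $\gamma(t_z^*)=\Phi_h(z)$.

\smallskip\noindent
\textit{Step 1: for fixed $\varepsilon$, the degree of $Id-T^\varepsilon$ on large balls is zero.}
We replace $s_z^\varepsilon(u)$ by $(1-\sigma)s_z^\varepsilon(u)+\sigma\Lambda$, with $\sigma\in[0,1]$. Suppose that this homotopy has an unbounded sequence $u_k$ of fixed points, and let $s$ be the limit of the corresponding coefficients. By Theorem~\ref{t31} and its proof, there is a bubble at some $z\in Z^+$ with $\Phi_h(z)\ge s_z$. The presence of the bubble forces $s_z^\varepsilon(u_k)=\Lambda$ for large $k$. So $s_z=\Lambda$, a contradiction. For $\sigma=1$ the potential is $h-\Lambda\sum\theta_z$. It satisfies the hypothesis of Theorem~\ref{t13}, and the degree on large balls is zero by Theorem~\ref{t21}.

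\smallskip\noindent
\textit{Step 2: location of the new fixed points.}
For $\emptyset\ne I\subseteq Z^+$ and $\tau=(\alpha_z,t_z,\xi_z)_{z\in I}$, let
\[
\mu_z:=\varepsilon t_z,\qquad \hW_z:=\hW_{\xi_z,\mu_z},\qquad V_\tau:=\sum_{z\in I}\alpha_z\hW_z,
\]
and let $E_{z,j}$, for $-1\le j\le n$, be the functions $E_j$ associated with $\hW_z$. Given $\eta>0$, let $\mathcal O_I$ be the set of all $u=V_\tau+w\in C^1(M)$ such that $w$ is $H^1$-orthogonal to every $E_{z,j}$ and
\begin{equation}\label{box}
|\alpha_z-1|<\eta,\qquad|t_z-t_z^*|<\eta,\qquad d(\xi_z,z)<\sqrt\varepsilon,\qquad\|w\|_{H^1}<\eta .
\end{equation}
We use the standard parametrization of a neighbourhood of a sum of bubbles (see \cite[Proposition~7]{BC} and \cite{BB}). Namely, for small $\varepsilon$, every $u$ in an $H^1$-neighbourhood of fixed size of the family $\{V_\tau\}$ has a unique orthogonal decomposition with small $w$, and its parameters depend smoothly on $u$. If $u-V_{\tau'}=o(1)$ in $H^1$, these parameters differ from $\tau'$ by $o(1)$ in $\alpha_z$ and $t_z$, and by $o(\varepsilon)$ in $\xi_z$. For small $\eta$ and $\varepsilon$, the sets $\mathcal O_I$ are therefore open. They are disjoint from each other and from $\overline{\mathcal B_{R_0}}$.

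We claim that, for fixed $\eta$ and small $\varepsilon$, every fixed point of $T^\varepsilon$ outside $\mathcal B_{R_0}$ belongs to some $\mathcal O_I$. Let $u_k$ be such fixed points, with $\varepsilon_k\to0$ and $s^{\varepsilon_k}(u_k)\to s$. They are not fixed points of $T$, so $\max u_k>\varepsilon_k^{-m}$. Proposition~\ref{p41} gives a set $I\subseteq Z^+$ with $s_z\le\Phi_h(z)$ on $I$. If $\mu_{z,k}/\varepsilon_k\to t_z\in[0,\infty]$, the convergence in $H^1$ implies $s_z=\min\{\Lambda,\gamma(t_z)\}$. Hence $t_z\ge t_z^*$ on $I$. At the point with the largest scale we have $s_z=\Phi_h(z)$, that is, $t_z=t_z^*$. So all the scales are comparable with $\varepsilon_k$, and the same proposition gives $t_z=t_z^*$ for every $z\in I$. Since $d(x_{z,k},z)=O(\varepsilon_k)$, we get $u_k\in\mathcal O_I$ for large $k$, as claimed.

\smallskip\noindent
\textit{Step 3: homotopy to a model map.}
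We take $\eta$ so small that $0<\gamma<\Lambda$ on each interval $[t_z^*-\eta,t_z^*+\eta]$. On $\overline{\mathcal O_I}$ we define
\[
G(V_\tau+w):=w+\sum_{z\in I}\sum_{j=-1}^nf_{z,j}E_{z,j},
\]
where, with $N_z:=\int\hW_z^2$,
\[
f_{z,-1}:=1-\alpha_z,\qquad f_{z,0}:=(\Phi_h(z)-\gamma(t_z))N_z,\qquad f_{z,j}:=-\mu_zX^j(\xi_z)\quad(j\ge1).
\]
Note that $\varepsilon^{2m}=o(N_z)$, $N_z=o(\varepsilon^{3/2})$ and $|f_{z,j}|\le C\varepsilon^m$ for $j\ge0$. The map $Id-G$ is compact. A zero $u$ of $(1-\sigma)(Id-T^\varepsilon)+\sigma G$, with $\sigma\in[0,1]$, satisfies
\begin{equation}\label{hom}
(1-\sigma)(L^su-u_+^p)+\sigma L^sG(u)=0,\qquad s=s^\varepsilon(u).
\end{equation}
We show that, for small $\eta$ and then small $\varepsilon$, these zeros stay away from $\partial\mathcal O_I$ and are bounded.

Put $V:=\sum_z\hW_z$ and $\phi:=u-V$. Since $p\ge2$,
\begin{equation}\label{taylor}
\|u_+^p-V^p-pV^{p-1}\phi\|_{H^{-1}}\le C\|\phi\|_{H^1}^2 .
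\end{equation}
We first prove that
\begin{equation}\label{phi}
\|\phi\|_{H^1}\le C\varepsilon^m .
\end{equation}
Otherwise there is a sequence of zeros along which $\eta,\varepsilon\to0$ and $\varepsilon^m=o(\|\phi\|_{H^1})$. By \eqref{res}, \eqref{hom} and \eqref{taylor},
\[
L^sw-(1-\sigma)pV^{p-1}w-\bigl((1-\sigma)(p-1)+\sigma\bigr)\sum_z(\alpha_z-1)\hW_z^p=o(\|\phi\|_{H^1})
\]
in $H^{-1}$. Testing with $\hW_z$, and using \eqref{res} and the orthogonality, we get $\alpha_z-1=o(\|\phi\|_{H^1})$. Thus $\tilde w:=w/\|w\|_{H^1}$ satisfies
\[
L^s\tilde w-(1-\sigma)pV^{p-1}\tilde w\to0\quad\text{in } H^{-1}.
\]
The weak limit of $\tilde w$ lies in the kernel of one of the operators $L^s$, so it is zero and $\tilde w\to0$ in $L^2$. Testing with $\tilde w$, we find $1\le p\int V^{p-1}\tilde w^2+o(1)$.

The rescalings of $\tilde w$ about $\xi_z$ converge weakly to functions $w_z\in\dot H^1(\R^n)$, orthogonal to $U$, $\partial_jU$ and $y\cdot\nabla U+mU$, with $\sum_z\int|\nabla w_z|^2\le1$. Moreover, $\int V^{p-1}\tilde w^2\to\sum_z\int U^{p-1}w_z^2$. Functions with these orthogonality properties satisfy
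\[
p\int_{\R^n}U^{p-1}w_z^2\le\frac{n}{n+4}\int_{\R^n}|\nabla w_z|^2
\]
(see \cite{Rey}). This is a contradiction, and \eqref{phi} is proved. In particular, $s_z=\gamma(t_z)+o(1)$ for $z\in I$, as $\varepsilon\to0$.

Next we test \eqref{hom} with $E_{z,j}$, for $j\ge0$. By \eqref{res}, \eqref{taylor} and \eqref{phi},
\begin{align*}
\langle L^su-u_+^p,E_{z,j}\rangle&=\int(L^s\hW_z-\hW_z^p)E_{z,j}+O(\varepsilon^{2m}),\\
\langle L^sG(u),E_{z,j}\rangle&=p\sum_{l=-1}^nf_{z,l}\int\hW_z^{p-1}E_{z,l}E_{z,j}+O(\varepsilon^{2m}).
\end{align*}
The integrals in the second line converge to the entries of a positive diagonal matrix, and they are $O(\varepsilon^2)$ when $j=0\ne l$. For the first line we use normal coordinates at $\xi_z$ and write $W=W_{\xi_z,\mu_z}$. Where $\chi=1$ we have $E_{z,0}=-(x\cdot\nabla W+mW)$ and
\[
L^sW-W^p=\Bigl(\frac{\Ric(x,x)}{3|x|^2}+O(|x|)\Bigr)x\cdot\nabla W+X\cdot\nabla W+\Bigl(h-\sum_{z'} s_{z'}\theta_{z'}\Bigr)W .
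\]
The remaining region contributes $O(\varepsilon^{2m})$. The constant part $X(\xi_z)$ of $X$ gives an odd integrand for $j=0$, and it gives the leading term for $j\ge1$. With the moments \eqref{mom} of the Appendix, we obtain
\[
\int(L^s\hW_z-\hW_z^p)E_{z,j}=
\begin{cases}
(\Phi_h(z)-s_z+o(1))N_z=f_{z,0}+o(N_z),& j=0,\\[2pt]
\frac1n\bigl(\int_{\R^n}|\nabla U|^2\bigr)f_{z,j}+o(\varepsilon^{3/2}),& j\ge1.
\end{cases}
\]
Therefore \eqref{hom} implies $f_{z,0}=o(N_z)$ and $f_{z,j}=o(\varepsilon^{3/2})$ for $j\ge1$, uniformly in $\sigma$. This means that $t_z\to t_z^*$ and $d(\xi_z,z)=o(\sqrt\varepsilon)$. Together with \eqref{phi}, it shows that all the inequalities in \eqref{box} are strict. So $u\notin\partial\mathcal O_I$.

It remains to bound the zeros for fixed $\varepsilon$. We have $u=(1-\sigma)(L^s)^{-1}(u_+^p)+\sigma(u-G(u))$, and the last term is bounded in $C^1(M)$. Also $u_+^p\le C_\varepsilon+C|w|^{p-1}|u|$. For $q=2np$, the elliptic, Sobolev and H\"older inequalities give
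\[
\|u\|_{L^q}\le C_\varepsilon+C\eta^{p-1}\|u\|_{L^q},
\]
with $C$ independent of $\varepsilon$ and $\eta$. For small $\eta$ this bounds $u_+^p$ in $L^{2n}$, hence $u$ in $C^1(M)$.

\smallskip\noindent
\textit{Step 4: conclusion.}
The only zero of $G$ corresponds to $w=0$, $\alpha_z=1$, $t_z=t_z^*$ and $\xi_z=z$. At this point the derivative of $G$ is the identity on the orthogonal complement of the $E_{z,j}$, and it preserves their span. The $E_{z,j}$ are positive multiples of the partial derivatives of $V_\tau$. Hence the determinant on the span has the sign of $\det(\partial f/\partial\tau)$. Since $\gamma'(t_z^*)<0$, Step 3 yields, for large $R$,
\[
\deg(Id-T^\varepsilon,\mathcal O_I\cap\mathcal B_R,0)=\prod_{z\in I}(-\iota(z)).
\]
For small $\varepsilon$ we have $T^\varepsilon=T$ on $\overline{\mathcal B_{R_0}}$. By Steps 1 and 2 and the additivity of the degree,
\[
0=1+\dg(X,h)+\sum_{\emptyset\ne I\subseteq Z^+}\prod_{z\in I}(-\iota(z))
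=\dg(X,h)+\prod_{z\in Z^+}(1-\iota(z)).
\]
This is \eqref{deg}.
\end{proof}

\section{Examples and applications}\label{s5}

\subsection{Sharpness of the hypotheses}

The absence of zeros characterizes the drifts for which a bound on the potential implies a bound on the solutions.

\begin{corollary}\label{c51}
For $n\ge3$, the following properties are equivalent.
\begin{itemize}
\item[$(a)$] $X$ never vanishes.
\item[$(b)$] For every $\Lambda>0$ there is $C>0$ such that every solution of $(\mathscr P)$ with $\|h\|_\infty\le\Lambda$ satisfies $u\le C$.
\end{itemize}
In particular, $M$ carries a drift with property $(b)$ if and only if $\chi(M)=0$.
\end{corollary}

\begin{proof}
Theorem~\ref{t31} shows that $(a)$ implies $(b)$. Suppose that $X(z)=0$. Let $\psi$ be smooth, equal to $d(z,\cdot)^2$ near $z$ and positive away from $z$. For $0<\mu\le1$ set
\[
u_\mu:=A\mu^m(\mu^2+\psi)^{-m},\qquad h_\mu:=(\Delta u_\mu-X\cdot\nabla u_\mu+u_\mu^p)/u_\mu .
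\]
Near $z$, both $\Delta u_\mu+u_\mu^p$ and $X\cdot\nabla u_\mu$ are bounded by $Cd(z,\cdot)|\nabla u_\mu|\le Cu_\mu$. It follows that the potentials $h_\mu$ are uniformly bounded, whereas $u_\mu(z)\to\infty$ as $\mu\to0$.
\end{proof}

The next example is a form of the Kazdan--Warner obstruction \cite{KW}.

\begin{proposition}\label{p51}
Let $\zeta$ be a coordinate function on the unit sphere $\mathbb S^n\subseteq\R^{n+1}$. For $0<b\le1$, let $X=b\nabla\zeta$ and $h=\frac{nm}{2}-bm\zeta$. Then $\lambda_1>0$, but $(\mathscr P)$ has no solution.
\end{proposition}

\begin{proof}
We have $L1=h>0$, so $\lambda_1>0$. If $u$ is a solution, we apply identity \eqref{poh} of the Appendix on the whole sphere, with the conformal field $Y=\nabla\zeta$. Here $a=-m\zeta$, $\Delta a=nm\zeta$ and $\int u(Y\cdot\nabla u+au)=\int\zeta u^2$. The identity reduces to $b\int(Y\cdot\nabla u+au)^2=0$. Thus $u$ vanishes at the poles, a contradiction.
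\end{proof}

\begin{remark}\label{r51}
In this example $\Phi_h<0$ at one pole, while $\Phi_h>0$ and $\iota=1$ at the other. So a single zero violating the hypothesis of Theorem~\ref{t13} can destroy existence, in agreement with \eqref{deg}.

More generally, let $n\in\{4,5\}$ and $\lambda_1>0$, and let the zeros of $X$ be nondegenerate. Suppose that $\Phi_h$ vanishes at one zero and is negative at the others. By \eqref{deg}, $\dg(X,h+t)$ jumps from $-1$ to $0$ or $-2$ as $t$ crosses $0$. Hence the solutions with potentials $h+t$, $|t|\le t_0$, form an unbounded set for every $t_0>0$. \hfill$\lhd$
\end{remark}

\subsection{Weights and supercritical exponents}

Let $K>0$ be smooth. The substitution $u=K^{m/2}v$ transforms $Lv=Kv^p$ into an equation of the form $(\mathscr P)$, with drift $X+m\nabla\log K$ and the same principal eigenvalue. All our results can be transferred in this way. For instance, Theorem~\ref{t31} shows that the solutions of the prescribed scalar curvature equation $-\Delta v+c_nS_gv=Kv^p$ are locally uniformly bounded away from the critical points of $K$, for every metric and every $n\ge3$.

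Since a nonzero degree survives small perturbations, we can also pass the critical exponent.

\begin{corollary}
Suppose that $\lambda_1>0$ and that $X+m\nabla\log K$ never vanishes. Then there is $\varepsilon>0$ such that $Lv=Kv^q$ has a positive solution whenever $|q-p|<\varepsilon$.
\end{corollary}

\begin{proof}
For $q=p$, the substitution above and Section~\ref{s3} give a bounded open subset of $C^1(M)$, not containing $0$, on which $v\mapsto v-L^{-1}(Kv_+^q)$ has degree $-1$. This map depends continuously on $q$, uniformly on bounded sets.
\end{proof}

\section{Final remarks}\label{s6}

Our existence results do not cover drifts with zeros in dimension three, where the regular part of the Green function should replace $\Phi_h$. Nor do they cover zeros with $\Phi_h>0$ in dimensions $n\ge6$. There the quantity $\omega_k$ in \eqref{small} no longer tends to zero, so our argument does not exclude a bubble lying on another bubble or on a nonzero limit. Finally, when the degree in \eqref{deg} vanishes, we have no criterion which decides whether $(\mathscr P)$ is solvable.

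\section{Appendix}

We prove the three lemmas of Section~\ref{s3}. The index $k$ is often omitted, and $x$ denotes normal coordinates at $x_k$.

\begin{proof}[Proof of Lemma~\ref{l31}]
For small $\delta$, the function $2-|x|^2/\delta^2$ is a positive strict supersolution of $L_{h_k}$ in $B(x_k,\delta)$. So the maximum principle holds in every subdomain of this ball. The function $\frac12(1+|x|^2/\delta^2)$ is a subsolution with values in $[\frac12,1]$, and $(i)$ follows by comparison.

For $(ii)$, let $\psi:=|x|^{2-n}(1-\sqrt{|x|/\delta})$. For $0<|x|\le\delta$ and small $\delta$,
\[
L_{h_k}\psi\le-\tfrac{2n-5}{4}\,\delta^{-1/2}|x|^{1/2-n}+C|x|^{1-n}\le0 .
\]
Choose $R$ such that $U(y)>(1-\eta)A|y|^{2-n}$ for $|y|=R$. For $|x|\le R\mu$ the assertion follows from the definition of a bubble. For $R\mu\le|x|\le\delta$, comparison gives $u\ge(1-\eta)A\mu^m\psi$. It remains to note that $W\le A\mu^m|x|^{2-n}$.
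\end{proof}

\begin{proof}[Proof of Lemma~\ref{l32}]
We write $B=B(x_k,r)$. Since $u^{p-1}\le C(\mu+|x|)^{-2}$, interior estimates on balls of radius $(\mu+|x|)/4$ give
\begin{equation}\label{grad}
u+(\mu+|x|)|\nabla u|\le CW\quad\text{for }|x|\le2r .
\end{equation}

\noindent
\textit{Intermediate scales.}
Let $s=s_k\to0$, with $\mu=o(s)$ and $s\le r$. The function $\tilde u(y):=\mu^{-m}s^{n-2}u(sy)$ satisfies, in the rescaled metric,
\[
-\Delta\tilde u+sX\cdot\nabla\tilde u+s^2h_k\tilde u=(\mu/s)^2\tilde u^p .
\]
By dominated convergence, the right-hand side tends to a Dirac mass at $0$ of weight $\int U^p=(n-2)|\mathbb S^{n-1}|A$. By \eqref{grad} and elliptic estimates, $\tilde u\to A|y|^{2-n}+\Gamma$, in $C^1_{\rm loc}$ away from the origin, with $\Gamma$ harmonic. Lemma~\ref{l31}$(ii)$ gives $\Gamma\ge0$. For $s=r$ this is $(ii)$.

If $s=o(r)$, then $\Gamma$ is entire and bounded by $C|y|^{2-n}$, so $\Gamma\equiv0$. Consider the function
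\[
e:=\bigl(|u-W|+(\mu+|x|)|\nabla(u-W)|\bigr)/W,
\]
which is bounded in $B$. By what we have just seen and the definition of a bubble, $e\to0$ along every sequence of points with $|x|=o(r)$. For $n\ge4$ and fixed $\vartheta>0$, the annulus $\vartheta r\le|x|\le r$ contributes $o(N)$ to $N$ and $o(\mu)$ to $\ell$. Therefore
\begin{equation}\label{err}
\int_Be\,W^2=o(N),\qquad\int_B\frac{e\,W^2}{\mu+|x|}=o(\mu)\qquad(n\ge4).
\end{equation}

\noindent
\textit{The Pohozaev identity.}
For a vector field $Y$ let $a:=\dv Y/(p+1)$ and
\[
J:=(Y\cdot\nabla u+au)\nabla u-\tfrac12|\nabla u|^2Y+\frac{u^{p+1}}{p+1}Y-\tfrac12u^2\nabla a .
\]
Computing $\dv J$ with the help of the equation, we find
\begin{multline}\label{poh}
\int_{\partial B}J\cdot\nu=\int_B\Bigl[(X\cdot\nabla u+h_ku)(Y\cdot\nabla u+au)\\
+\Bigl(\nabla Y-\frac{\dv Y}{n}g\Bigr)(\nabla u,\nabla u)-\tfrac12u^2\Delta a\Bigr].
\end{multline}
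Let $X_k$ be the field with constant coefficients which equals $X$ at $x_k$. Then $X=X_k+O(|x|)$.

\smallskip\noindent
\textit{Translations.}
If $X_k\ne0$, take $Y=X_k/|X(x_k)|$. Then $\nabla Y$ and $a$ are $O(|x|)$, while $\nabla a$ and $\Delta a$ are bounded. By \eqref{grad}, identity \eqref{poh} becomes
\[
O(\beta/r)=|X(x_k)|\int_B(Y\cdot\nabla u)^2+O(\ell).
\]
The integral is bounded from below, by the definition of a bubble. This proves $(i)$. Since $\ell=o(r)$ and $\ell^2\le CN$ by \eqref{sizes}, we also have
\begin{equation}\label{feed}
|X(x_k)|\,\ell\le o(\beta)+CN .
\end{equation}

\noindent
\textit{Dilations.}
Take $Y=x=\frac12\nabla|x|^2$. Then
\[
\dv Y=n-\tfrac13\Ric(x,x)+O(|x|^3),\qquad \nabla Y=g+O(|x|^2),\qquad a=m+O(|x|^2).
\]
Moreover, $\nabla Y(\partial_r,\partial_r)=1$ and $-\frac12\Delta a=\frac{m}{3n}S_g(x_k)+O(|x|)$.

By \eqref{grad}, the left-hand side of \eqref{poh} equals $b_k\beta$, with $b_k$ bounded. If $r\to0$, then $b_k$ converges to the flux through the unit sphere of
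\[
(y\cdot\nabla v+mv)\nabla v-\tfrac12|\nabla v|^2y,\qquad v=A|y|^{2-n}+\Gamma .
\]
This field is divergence-free away from $0$. Shrinking the sphere, we get
\begin{equation}\label{mass}
b_k\to-m(n-2)|\mathbb S^{n-1}|A\,\Gamma(0).
\end{equation}
The right-hand side of \eqref{poh} is $O(|X(x_k)|\ell+N)$. So \eqref{feed} gives
\begin{equation}\label{rough}
(b_k+o(1))\beta=O(N).
\end{equation}

Suppose now that $n\ge4$ and $h_k\to h$ uniformly. By \eqref{err} and \eqref{feed}, replacing $u$ by $W$ on the right-hand side of \eqref{poh} produces an error $o(N)+o(\beta)$. The term $(X_k\cdot\nabla W)(x\cdot\nabla W+mW)$ is odd. The measures $W^2/N$ on $B$ concentrate at $z$, so all terms of size $|x|W^2$ contribute $o(N)$. We also have
\begin{equation}\label{mom}
\frac1N\int_BW\,x\cdot\nabla W\to-\frac n2,\qquad
\frac1N\int_B|x|^2|\nabla W|^2\to n(n+2)c_n .
\end{equation}
For $n\ge5$ these limits are quotients of beta integrals. For $n=4$ they follow from $x\cdot\nabla W/W\to-2$ as $|x|/\mu\to\infty$.

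After averaging over spheres and dividing by $N$, the drift, the potential and the two geometric terms in \eqref{poh} converge, respectively, to
\[
\frac{\dv X}{n}\Bigl(n(n+2)c_n-\frac{mn}{2}\Bigr)=3c_n\dv X,\qquad-h,\qquad
\Bigl(\frac{(n+2)c_n}{3n}+\frac{m}{3n}\Bigr)S_g=c_nS_g,
\]
all evaluated at $z$. Hence
\begin{equation}\label{fine}
(b_k+o(1))\beta=-(\Phi_h(z)+o(1))N .
\end{equation}

\noindent
\textit{Conclusion.}
In case $(iii)$ we have $\Gamma(0)>0$, so \eqref{mass} and \eqref{rough} give $\beta\le CN$. This is impossible for $n=3$, where $N\le C\beta r^2$. For $n\ge4$, assertion $(i)$ gives $|X(x_k)|\le C(N/r+\mu)\le C\mu$, and \eqref{fine} gives $\Phi_h(z)\ge0$.

In case $(iv)$ we have $\beta\le C\mu^{n-2}\le C\ell$, so $|X(x_k)|\le C\ell$. For $n\ge4$ we also have $\beta=o(N)$, and \eqref{fine} gives $\Phi_h(z)=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l33}]
Define $\mu$ by $A\mu^{-m}=\sup_{B(x_k,4\rho)}u$. By the hypotheses, $\mu=o(\rho)$ and the supremum is attained at distance $O(\mu)$ from $x_k$. Thus $\mu^mu(\mu y)$ converges in $C^1_{\rm loc}$ to a positive entire solution with maximum $A$ and with a critical point at $0$. This solution is $U$. Hence $(x_k,\mu_k)$ is a bubble, and $\mu=o(r)$.

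Since $u^{p-1}\le C|x|^{-2}$, Harnack's inequality in $r/2<|x|<4r$ extends the bound $u\le2W$ in $B(x_k,r)$ to a bound $u\le CW$ in $B(x_k,3r)$. So the radii are admissible. If $r<\rho$, then $u=2W$ at some point of $\partial B(x_k,r)$. If also $r\to0$, it follows that $\Gamma=A$ at some point of the unit sphere, and the bubble is interacting.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Au} T.~Aubin, Some nonlinear problems in Riemannian geometry, Springer, Berlin, 1998.

\bibitem{BB} A.~Bahri, H.~Brezis, Non-linear elliptic equations on Riemannian manifolds with the Sobolev critical exponent, in: Topics in geometry, Birkh\"auser, Boston, 1996, pp.~1--100.

\bibitem{BC} A.~Bahri, J.-M.~Coron, On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain, Comm. Pure Appl. Math. 41 (1988) 253--294.

\bibitem{BeBe} R.~D.~Benguria, S.~Benguria, The Brezis--Nirenberg problem for the Laplacian with a singular drift in $\mathbb R^n$ and $\mathbb S^n$, arXiv:1503.06347.

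\bibitem{CGS} L.~Caffarelli, B.~Gidas, J.~Spruck, Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth, Comm. Pure Appl. Math. 42 (1989) 271--297.

\bibitem{CL1} C.-C.~Chen, C.-S.~Lin, Estimates of the conformal scalar curvature equation via the method of moving planes, Comm. Pure Appl. Math. 50 (1997) 971--1017.

\bibitem{CL2} C.-C.~Chen, C.-S.~Lin, Prescribing scalar curvature on $S^N$. I. A priori estimates, J. Differential Geom. 57 (2001) 67--171.

\bibitem{CM} H.~Chen, L.~Ma, Positive solutions of Yamabe-type equations with general potentials, arXiv:2610.34417.

\bibitem{DLN} D.~G.~de Figueiredo, P.-L.~Lions, R.~D.~Nussbaum, A priori estimates and existence of positive solutions of semilinear elliptic equations, J. Math. Pures Appl. 61 (1982) 41--63.

\bibitem{Dr} O.~Druet, Compactness for Yamabe metrics in low dimensions, Int. Math. Res. Not. (2004) 1143--1191.

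\bibitem{DH1} O.~Druet, E.~Hebey, Stability and instability for Einstein-scalar field Lichnerowicz equations on compact Riemannian manifolds, Math. Z. 263 (2009) 33--67.

\bibitem{DH2} O.~Druet, E.~Hebey, Stability for strongly coupled critical elliptic systems in a fully inhomogeneous medium, Anal. PDE 2 (2009) 305--359.

\bibitem{DP} O.~Druet, B.~Premoselli, Stability of the Einstein--Lichnerowicz constraint system, Math. Ann. 362 (2015) 839--886.

\bibitem{KW} J.~L.~Kazdan, F.~W.~Warner, Scalar curvature and conformal deformation of Riemannian structure, J. Differential Geom. 10 (1975) 113--134.

\bibitem{Li1} Y.~Y.~Li, Prescribing scalar curvature on $S^n$ and related problems, Part I, J. Differential Equations 120 (1995) 319--410.

\bibitem{Li2} Y.~Y.~Li, Prescribing scalar curvature on $S^n$ and related problems, Part II: existence and compactness, Comm. Pure Appl. Math. 49 (1996) 541--597.

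\bibitem{Rey} O.~Rey, The role of the Green's function in a nonlinear elliptic equation involving the critical Sobolev exponent, J. Funct. Anal. 89 (1990) 1--52.

\bibitem{Va} C.~V\^alcu, Stability for small data: the drift model of the conformal method, arXiv:2001.01586.

\bibitem{Zh} L.~Zhang, Refined asymptotic estimates for conformal scalar curvature equation via moving sphere method, J. Funct. Anal. 192 (2002) 491--516.

\end{thebibliography}

\end{document}
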